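\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bw}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{\mathrm{d}_{\mathrm{K}}}
\newcommand{\oA}{\bm{A}}
\newcommand{\oF}{\bm{F}}
\newcommand{\oH}{\bm{H}}
\newcommand{\oI}{\bm{I}}
\newcommand{\oJ}{\bm{J}}
\newcommand{\oK}{\bm{K}}
\newcommand{\oM}{\bm{M}}
\newcommand{\oS}{\bm{\Sigma}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
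\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of bootstrap validity\\ for Bures--Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kroshnin, Spokoiny and Suvorikova showed that the multiplier bootstrap reproduces the law of the distance between an empirical Bures--Wasserstein barycenter and its population counterpart, with an explicit finite-sample error. This note gives a short proof of their theorem. One contraction argument linearizes the barycenter in both the real and the bootstrap world. Splitting the sample into two halves then reduces the control of the remainder to a third moment.

The resulting bound is somewhat stronger than the original one. It is of order $n^{-1/2}$ with no factor $\sqrt{\log n}$, and the weights need only three moments.
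\end{abstract}

\section{Introduction}

Positive definite matrices are often averaged with respect to the Bures--Wasserstein distance,
\[
\bw^2(Q,S)=\tr Q+\tr S-2\tr\bigl(S^{1/2}QS^{1/2}\bigr)^{1/2}.
\]
For real matrices, this is the $2$-Wasserstein distance between $\mathcal N(0,Q)$ and $\mathcal N(0,S)$ \cite{BJL}. Let $\mu\ne0$ be a finite measure on the cone $\HH_{++}(d)$ of positive definite Hermitian $d\times d$ matrices, with $\int\tr S\,d\mu<\infty$. Its barycenter is
\[
B_\mu=\argmin_{Q\in\HH_{++}(d)}\int\bw^2(Q,S)\,d\mu(S).
\]
The minimizer exists and is unique; see \cite{AC} and \cite[Theorem~2.1]{KSS21}. When $\mu$ is an empirical measure, a confidence set requires the law of the distance from $B_\mu$ to the population barycenter.

Kroshnin, Spokoiny and Suvorikova \cite{KSS21} obtain a central limit theorem and concentration bounds for empirical barycenters. Santoro and Panaretos \cite{SP} develop the limit theory for covariance operators on a Hilbert space. Spokoiny and Zhilova \cite{SZ} give finite-sample guarantees for the multiplier bootstrap in parametric models. For barycenters, such a guarantee is Theorem~2.1 of Kroshnin, Spokoiny and Suvorikova \cite{KSS}, and we know of no proof other than theirs.

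That proof expands the empirical and the reweighted barycenter around the population one, using perturbation lemmas from \cite{KSS21}. It bounds each remainder by an exponential inequality, separately in the two worlds. It then passes to the Kolmogorov distance through an anti-concentration inequality for Gaussian norms and optimizes over the tail level.

\subsection{Contribution of this paper}

Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{KSS}; Remark~\ref{rem:compare} compares the two term by term. The proof has three ingredients.

First, all the geometry follows from one formula for the inverse Hessian of $\bw^2$. The formula also bounds the Hessian by the transport map, so the Hessian needs no tail parameters of its own. The monotonicity it displays was found in \cite[Lemma~A.3]{KSS21}. We use it in the manner of self-concordant analysis \cite{Bach,OB}.

Second, a Newton--Kantorovich contraction localizes and linearizes the barycenter in one step. It can be centred at the population barycenter or at the empirical one, so a single Gaussian approximation covers both worlds. Vanishing weights need no separate treatment.

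Third, we bound the remainder by a sum of two terms, each depending on one half of the sample. The other half supplies the anti-concentration, so only the expectation of each term matters. This removes all exponential inequalities under the bootstrap law, the anti-concentration inequality for norms, and the optimization. It also removes $\log n$ from the bound. The step is an elementary substitute for randomized concentration inequalities \cite{CS,CYZ}. Keeping an independent block in reserve is a known device in normal approximation; see, for example, \cite[Section~3]{Ling}.

Apart from the existence of barycenters, the cited inputs are general inequalities for Gaussian vectors and independent sums (Statements~\ref{st:BE}--\ref{st:sums}). No lemma of \cite{KSS} or \cite{KSS21} is used.

\subsection{Organization of the paper and notation}

Section~\ref{sec:main} states the theorem. Section~\ref{sec:gar} proves the Gaussian approximation from which it follows. Appendix~\ref{app:geom} contains the matrix calculus, and Appendix~\ref{app:conc} checks that a typical sample meets the conditions of Section~\ref{sec:gar}.

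Hermitian matrices form a Euclidean space $\HH(d)$ of dimension $d^2$, with the Frobenius norm $|\cdot|$. Operators on $\HH(d)$ are set in bold. The operator and trace norms are $\|\cdot\|$ and $\|\cdot\|_1$, and $\preceq$ is the Loewner order. We write $X\sim_\alpha Y$ for $\alpha^{-1}Y\preceq X\preceq\alpha Y$, also for numbers. Further, $\nu f=\int f\,d\nu$, $\log x=\max\{1,\ln x\}$, and $\|\zeta\|_{\psi_p}=\inf\{v>0:\E e^{|\zeta/v|^p}\le2\}$. The Kolmogorov distance is $\dK(D,D')=\sup_z|\PP\{D\le z\}-\PP\{D'\le z\}|$. The letter $C$ and the sign $\lesssim$ refer to absolute constants. For a positive semi-definite operator with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, put
\[
\varkappa(\oK)=(\Lambda_1\Lambda_2)^{-1/2},\qquad \Lambda_r^2=\sum_{k\ge r}\lambda_k^2 .
\]

\section{Multiplier bootstrap for Bures--Wasserstein barycenters}\label{sec:main}

Let $S_1,\dots,S_n$ be i.i.d.\ with a law $P$ on $\HH_{++}(d)$ that is not a point mass. Let $w_1,\dots,w_n$ be i.i.d.\ non-negative weights, independent of the data. We assume
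\begin{gather}
\|\tr S_1\|_{\psi_1}<\infty,\tag{$P$}\label{asm:P}\\
\E w_1=\Var w_1=1,\qquad m_w:=\E|w_1-1|^3<\infty.\tag{$W$}\label{asm:W}
\end{gather}
Denote by $B$, $B_n$ and $B_w$ the barycenters of $P$, $P_n=\frac1n\sum_i\delta_{S_i}$ and $P_w=\frac1n\sum_iw_i\delta_{S_i}$. If all weights vanish, $B_w$ may be defined arbitrarily.

The transport map from $Q$ to $S$ is the positive definite solution of $TQT=S$,
\begin{equation}\label{eq:T}
T_Q^S=Q^{-1/2}\bigl(Q^{1/2}SQ^{1/2}\bigr)^{1/2}Q^{-1/2}=S^{1/2}\bigl(S^{1/2}QS^{1/2}\bigr)^{-1/2}S^{1/2}.
\end{equation}
Let $\oH_Q^S$ be minus its derivative in $Q$. Put $T(S)=T_B^S-I$, $T_i=T(S_i)$, and
\begin{gather*}
\oS=\E T_1\otimes T_1,\qquad \sigma_T^2=\E|T_1|^2,\qquad \oF=\E\oH_B^{S_1},\qquad \oA=\bigl(\tfrac12\oH_B^B\bigr)^{1/2},\\
\oK=\oA\oF^{-1}\oS\oF^{-1}\oA,\qquad a=\|\oA\|\,\|\oF^{-1}\|\,\sigma_T,\qquad \gamma=\varkappa(\oK)\,a^2 .
\end{gather*}
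Let $\lambda>0$ be the largest number such that
\begin{equation}\label{eq:lambda}
\langle\oF X,X\rangle\ge\lambda\,|B^{-1/2}XB^{-1/2}|^2\qquad\text{for all }X\in\HH(d).
\end{equation}
The remaining constants are $c_B=4\|B\|/\lambda$, $L=1+c_B\sigma_T$, and
\[
v_T=\bigl\||T_1|\bigr\|_{\psi_2},\quad K_T=\bigl\||\oS^{-1/2}T_1|\bigr\|_{\psi_2},\quad
C_T=\frac{v_T^2}{\sigma_T^2}\log\frac{v_T}{\sigma_T},\quad C_G=\frac{K_T^2}{d^2}\log\frac{K_T}{d}.
\]
If $\oS$ is singular, it is inverted on its range, which contains $T_1$ almost surely. Both Orlicz norms are finite by \eqref{asm:P}, because $|T_B^S|^2\le\|B^{-1}\|\tr(T_B^SBT_B^S)=\|B^{-1}\|\tr S$. Jensen's inequality gives $m_w,K_T,C_T\ge1$. Also $\gamma\ge1$, because $\varkappa(\oK)^{-1}\le\tr\oK\le a^2$.

\begin{theorem}\label{thm:main}
Assume \eqref{asm:P} and \eqref{asm:W}. Let $t\ge1$ and, for a large enough absolute constant $C$,
\begin{equation}\label{eq:n}
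n\ge C\max\bigl\{(t+\log d)K_T^2\log K_T,\ t^{3/2}(K_T/d)^2\bigr\}.
\end{equation}
Then, with probability at least $1-Ce^{-t}$,
\[
\sup_{z\ge0}\Bigl|\PP\bigl\{\sqrt n\,\bw(B_n,B)\le z\bigr\}-\PP\bigl\{\sqrt n\,\bw(B_w,B_n)\le z\bigm|S_1,\dots,S_n\bigr\}\Bigr|\lesssim\Gamma,
\]
where $\Gamma=\beta+\gamma(\eps+\delta)$ and
\[
\beta=m_w\,d^3\sqrt{\frac{C_G}{n}},\qquad \eps=L\sqrt{\frac{t+\log d}{n}},\qquad \delta=\sqrt{\frac{C_T(t+d^2)}{n}} .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
For sub-exponential weights, the bound of \cite[Theorem~2.1]{KSS} is of order
\[
\PP\{w_1=0\}^n+d^3\sqrt{\frac{C_G}{n}}+\gamma\Biggl(\sqrt{\frac{\hat C_\eps}{n}\Bigl(t+\log\frac{nd}{\hat C_\eps}\Bigr)}+\sqrt{\frac{C_T(t+d^2)}{n}}\Biggr).
\]
Here $\hat C_\eps\ge\kappa(B)\kappa(\oF)L^2\ge L^2$, where $\kappa$ is the condition number. Their $v_T$ bounds the uncentred map and is at least half of ours. Their explicit condition on $n$ includes \eqref{eq:n} and $n\gtrsim\hat C_\eps$. So each term of $\Gamma$ is dominated by the corresponding term above, on the whole range of $n$ considered there.

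This comparison follows the proof in \cite{KSS} on two points. That proof has $\varkappa(\oK)$ in $\gamma$, which makes the bound scale invariant, whereas the statement prints $\kappa(\oK)$. It also produces the factor $m_w$ in the Berry--Esseen term and absorbs it into $\lesssim$. Neither point affects the assertion for sufficiently large $n$. For fixed laws and fixed $t$, our bound is $O(n^{-1/2})$, while the one above is of order $\sqrt{\log n/n}$. Hence that assertion also holds exactly as printed, with an absolute constant. (For $d=1$, see Remark~\ref{rem:d1}.)
\end{remark}

\begin{corollary}\label{cor:conf}
Let $\alpha\in(0,1)$, and let $\hat z_\alpha$ be the $\alpha$-quantile of $\sqrt n\,\bw(B_w,B_n)$ given the data. Under the assumptions of Theorem~\ref{thm:main},
\[
\bigl|\PP\{\sqrt n\,\bw(B_n,B)\le\hat z_\alpha\}-\alpha\bigr|\lesssim\Gamma+e^{-t}.
\]
\end{corollary}

Both results are trivial unless $\Gamma$ is below a small absolute constant. From now on we assume that it is. Since $\gamma\ge1$, the numbers $\beta$, $\eps$ and $\delta$ are then small too.

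\section{Gaussian approximation in both worlds}\label{sec:gar}

We work in coordinates in which the population Hessian is the identity. Put $\tau=\sigma_T\|\oF^{-1}\|^{1/2}$ and, for $\theta\in\HH(d)$,
\[
Q_\theta=B+\tau\oF^{-1/2}\theta,\qquad
\psi_S(\theta)=\tau^{-1}\oF^{-1/2}\bigl(T_{Q_\theta}^S-I\bigr),\qquad
\oJ_S(\theta)=\oF^{-1/2}\oH_{Q_\theta}^S\oF^{-1/2}.
\]
The derivative of $\psi_S$ is $-\oJ_S$, and $P\oJ(0)=\oI$. The operator $\oM=\tau\oA\oF^{-1/2}$ satisfies $\|\oM\|\le a$ and $\oM\psi_S(0)=\oA\oF^{-1}T(S)$. We use two envelopes,
\[
U(S)=1+|T(S)|/\sigma_T,\qquad V(S)=1+|\oS^{-1/2}T(S)| .
\]
Since $\|\oS\|\le\sigma_T^2$, we have $U\le V$ almost surely. The next lemma is all we need to know about $\bw$. It is proved in Appendix~\ref{app:geom}.

\begin{lemma}[Local bounds]\label{lem:geom}
\leavevmode
\begin{enumerate}
\item[(a)] The barycenter of $\mu\neq0$ is the only solution $Q\in\HH_{++}(d)$ of $\int(T_Q^S-I)\,d\mu(S)=0$. In particular, $\E T_1=0$.
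\item[(b)] $|\psi_S(0)|\le U(S)$, $\oJ_S(0)\succeq0$ and $\|\oJ_S(0)\|\le LU(S)$.
\item[(c)] If $L|\theta|,L|\theta'|\le r\le\frac12$, then $Q_\theta,Q_{\theta'}\in\HH_{++}(d)$ and
\[
\oJ_S(\theta)\sim_{1+Cr}\oJ_S(0),\qquad \bw(Q_\theta,Q_{\theta'})\sim_{1+Cr}|\oM(\theta-\theta')| .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Linearization]\label{lem:newton}
Let $\mu$ be a finite non-negative measure with $\int\tr S\,d\mu<\infty$, and let $L|\theta_0|\le\frac12$. Put
\[
g=\mu\psi(\theta_0),\qquad \rho=\|\mu\oJ(0)-\oI\|+L|\theta_0|+L|g| .
\]
If $\rho$ is below a small absolute constant, then $\mu\ne0$, $B_\mu=Q_\theta$ with $|\theta-\theta_0|\le2|g|$, and
\[
\bigl|\bw(B_\mu,Q_{\theta_0})-|\oM g|\bigr|\lesssim a\rho|g| .
\]
\end{lemma}

\begin{proof}
As $\rho<1$, we have $\mu\neq0$. On the ball $|\theta-\theta_0|\le2|g|$ we have $L|\theta|\le2\rho$. By Lemma~\ref{lem:geom}(c), the map $\Phi(\theta)=\theta+\mu\psi(\theta)$ has a derivative of norm $\|\oI-\mu\oJ(\theta)\|\le C\rho\le\frac12$ there. Since $\Phi(\theta_0)=\theta_0+g$, it is a contraction of the ball into itself. Its fixed point $\theta$ gives the barycenter, by Lemma~\ref{lem:geom}(a). Finally,
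\[
|\theta-\theta_0-g|=|\Phi(\theta)-\Phi(\theta_0)|\lesssim\rho|g|,
\]
and the second relation in Lemma~\ref{lem:geom}(c) yields the claim.
\end{proof}

The following lemma turns a bound on the remainder into a bound in Kolmogorov distance.

\begin{lemma}[Two halves]\label{lem:halves}
Let $(X_1,R_1)$ and $(X_2,R_2)$ be independent pairs, with $X_j$ a random vector and $R_j\ge0$. Suppose that a measurable real function $f$ satisfies
\[
\PP\{|f(X_j+b)-z|\le h\}\le p+qh\qquad\text{for all }b,\ z,\ h\ge0\text{ and }j=1,2 .
\]
If $|D-f(X_1+X_2)|\le R_1+R_2$ outside an event of probability $p'$, then
\[
\dK\bigl(D,f(X_1+X_2)\bigr)\le p'+2p+2q\E(R_1+R_2).
\]
\end{lemma}

\begin{proof}
Suppose that exactly one of $D$ and $f(X_1+X_2)$ is at most $z$. Outside the exceptional event, this forces $|f(X_1+X_2)-z|\le2R_j$ for some $j$. Given $(X_j,R_j)$, this inequality has probability at most $p+2qR_j$, by the assumption on the other half.
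\end{proof}

We now state the cited inequalities.

\begin{statement}[Berry--Esseen bound]\label{st:BE}
Let $\xi_i$ be independent centred vectors in a Euclidean space, whose sum has an invertible covariance $\oS'$. For every ellipsoid $\mathcal E$, with any centre,
\[
\Bigl|\PP\Bigl\{\sum_i\xi_i\in\mathcal E\Bigr\}-\mathcal N(0,\oS')(\mathcal E)\Bigr|\lesssim\sum_i\E|\oS'^{-1/2}\xi_i|^3 .
\]
\end{statement}

This is the form in which \cite{KSS} uses the Berry--Esseen theorem. Zhilova proves it in \cite[Theorem~2.1 with $p=3$, and (1.6)]{Zh}, and Ling \cite[Theorem~1.1]{Ling} proves it for all convex sets. Both papers are recent preprints. The earlier bounds for convex sets \cite{Ben,Raic} carry the fourth root of the dimension. With those, the proof below is unchanged and gives $d^{1/2}\beta$ in place of $\beta$.

\begin{statement}[{\cite[Theorem~2.7 and Corollary~2.3]{GNSU}}]\label{st:gauss}
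Let $G$ and $G'$ be centred Gaussian vectors with arbitrary covariances $\oK'$ and $\oK''$. For all $b$, $z$ and $h>0$,
\[
\PP\bigl\{\bigl||G+b|^2-z\bigr|\le h\bigr\}\lesssim\varkappa(\oK')h,\qquad
\dK\bigl(|G|^2,|G'|^2\bigr)\lesssim\bigl(\varkappa(\oK')+\varkappa(\oK'')\bigr)\|\oK'-\oK''\|_1 .
\]
\end{statement}

\begin{statement}[Independent sums]\label{st:sums}
Let $\xi_i$ be independent centred elements of a finite-dimensional normed space. Put $R=\|\sum_i\xi_i\|$, and let $s^2\ge\sum_i\E\|\xi_i\|^2$.
\begin{enumerate}
\item[(a)] For a Euclidean norm, $\E R\le s$. For self-adjoint operators on $\HH(d)$, $\E R\le ds$ in the trace norm and $\E R\lesssim s\sqrt{\log d}$ in the operator norm.
\item[(b)] $\E|R-\E R|^3\lesssim s^3+\sum_i\E\|\xi_i\|^3$.
\item[(c)] If $\sum_i\E\|\xi_i\|^k\le k!\,s^2b^{k-2}$ for all integers $k\ge2$, then $R\le\E R+C(s\sqrt t+bt)$ with probability at least $1-e^{-t}$.
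\end{enumerate}
\end{statement}

The first two bounds in (a) follow from the Cauchy--Schwarz inequality. The third follows from symmetrization and the bound for matrix Rademacher series \cite{Tropp}. Part (b) is de Acosta's inequality \cite{dA}, and (c) is Bernstein's inequality in normed spaces \cite{PS}.

In both worlds we observe a random perturbation $\mu=\pi+\frac1n\sum_i\nu_i$ of a fixed measure $\pi$, where the $\nu_i$ are independent centred signed measures:
\[
\begin{array}{llll}
\text{real world:}&\pi=P,&\nu_i=\delta_{S_i}-P,&\mu=P_n;\\[2pt]
\text{bootstrap world (data fixed):}&\pi=P_n,&\nu_i=(w_i-1)\delta_{S_i},&\mu=P_w .
\end{array}
\]
In either case, for $f\ge0$ and with $|\nu_i|$ the total variation measure,
\begin{equation}\label{eq:mom}
\frac1n\sum_i\E(|\nu_i|f)^2\le4\,\pi f^2,\qquad \frac1n\sum_i\E(|\nu_i|f)^3\le8m_w\,\pi f^3 .
\end{equation}
Split the indices into $\mathcal I_1=\{i\le n/2\}$ and $\mathcal I_2=\{i>n/2\}$; each set has at least $n/3$ elements. Put
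\[
\GG_j=n^{-1/2}\sum_{i\in\mathcal I_j}\nu_i,\qquad \oS_j=\Cov(\GG_jT),
\]
so that $\oS_1+\oS_2=\pi(T\otimes T)$. We need four conditions:
\begin{gather}
L|\pi\psi(0)|+\|\pi\oJ(0)-\oI\|\lesssim\eps,\tag{R1}\label{R1}\\
\|\pi(T\otimes T)-\oS\|_1\lesssim\sigma_T^2\delta,\tag{R2}\label{R2}\\
\oS_j\succeq\oS/12\quad(j=1,2),\tag{R3}\label{R3}\\
\pi V^3\lesssim d^3\sqrt{C_G}.\tag{R4}\label{R4}
\end{gather}

\begin{lemma}\label{lem:regular}
Conditions \eqref{R1}--\eqref{R4} hold in the real world. Under \eqref{eq:n}, they hold in the bootstrap world with probability at least $1-Ce^{-t}$.
\end{lemma}

This is a routine concentration estimate, proved in Appendix~\ref{app:conc}.

\begin{proposition}[Gaussian approximation]\label{prop:gar}
Let $G\sim\mathcal N(0,\oK)$. In either world, \eqref{R1}--\eqref{R4} imply
\[
\dK\bigl(n\bw^2(B_\mu,B_\pi),|G|^2\bigr)\lesssim\Gamma .
\]
\end{proposition}

\begin{proof}
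\emph{Step 1: the remainder.} Apply Lemma~\ref{lem:newton} to $\pi$ at the origin. By \eqref{R1}, it gives $B_\pi=Q_{\theta_0}$ with $L|\theta_0|\lesssim\eps$. Define
\[
X_j=\GG_j\psi(0),\qquad Y_j=\frac{\GG_j\bigl(\psi(\theta_0)-\psi(0)\bigr)}{\eps},\qquad Z_j=\frac{\GG_j\oJ(0)}{L\sqrt{\log d}},
\]
and $N_j=1+|X_j|+|Y_j|+\|Z_j\|$. Write $X=X_1+X_2$, and similarly $Y$, $Z$ and $N$. Since $\pi\psi(\theta_0)=0$,
\[
\sqrt n\,\mu\psi(\theta_0)=X+\eps Y,\qquad \|\mu\oJ(0)-\pi\oJ(0)\|\le\eps\|Z\| .
\]
As $L/\sqrt n\le\eps$, Lemma~\ref{lem:newton} for $\mu$ at $\theta_0$ has $\rho\lesssim\eps N$. Thus, on the event $\{\eps N\le c\}$ with $c$ a small absolute constant,
\begin{equation}\label{eq:lin}
\bigl|\sqrt n\,\bw(B_\mu,B_\pi)-|\oM X|\bigr|\lesssim a\eps N^2 .
\end{equation}
Because $|\oM X|\le aN$, on the same event
\begin{equation}\label{eq:sq}
\bigl|n\bw^2(B_\mu,B_\pi)-|\oM X|^2\bigr|\lesssim a^2\eps\,(N_1^3+N_2^3).
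\end{equation}

By Lemma~\ref{lem:geom}(b,c), each of $|\psi_S(0)|$, $\eps^{-1}|\psi_S(\theta_0)-\psi_S(0)|$ and $L^{-1}\|\oJ_S(0)\|$ is at most $CU(S)$. Taking traces in \eqref{R2} gives $\pi U^2\lesssim1$. By \eqref{eq:mom} and \eqref{R4}, each of $X_j$, $Y_j$ and $\sqrt{\log d}\,Z_j$ is therefore a sum of independent centred terms $\xi_i$ with
\[
\sum_i\E\|\xi_i\|^2\lesssim1,\qquad \sum_i\E\|\xi_i\|^3\lesssim\beta\le1 .
\]
Statement~\ref{st:sums}(a,b) yields $\E N_j^3\lesssim1$. In particular, $\PP\{\eps N>c\}\lesssim\eps$.

\emph{Step 2: the linear term.} We have $\oM X_j=\oA\oF^{-1}\GG_jT$. Apply Statement~\ref{st:BE}, in the range of $\oS$, to $\GG_1T$, to $\GG_2T$ and to their sum. By \eqref{R3}, \eqref{eq:mom} and \eqref{R4}, the error is at most $C\beta$ each time. It remains so for open ellipsoids, by monotone approximation. By \eqref{R3}, the covariances of $\oM X_1$, $\oM X_2$ and $\oM X$ all dominate $\oK/12$. Hence their values of $\varkappa$ are at most $12\varkappa(\oK)$. By \eqref{R2}, $\|\Cov(\oM X)-\oK\|_1\lesssim a^2\delta$. Statement~\ref{st:gauss} now gives
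\begin{gather}
\PP\bigl\{\bigl||\oM(X_j+b)|^2-z\bigr|\le h\bigr\}\lesssim\beta+\varkappa(\oK)h\qquad\text{for all }b,\ z,\ h\ge0,\label{eq:anti}\\
\dK\bigl(|\oM X|^2,|G|^2\bigr)\lesssim\beta+\gamma\delta .\label{eq:comp}
\end{gather}

\emph{Step 3: conclusion.} By \eqref{eq:sq} and \eqref{eq:anti}, Lemma~\ref{lem:halves} applies with $f(x)=|\oM x|^2$ and $R_j=Ca^2\eps N_j^3$. It gives
\[
\dK\bigl(n\bw^2(B_\mu,B_\pi),|\oM X|^2\bigr)\lesssim\eps+\beta+\gamma\eps .
\]
Together with \eqref{eq:comp}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:conf}]
Let $\Psi$ be the distribution function of $|G|$. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:gar}, the distribution function of $D=\sqrt n\,\bw(B_n,B)$ is within $C\Gamma$ of $\Psi$. With probability at least $1-Ce^{-t}$, so is the conditional distribution function of $\sqrt n\,\bw(B_w,B_n)$. This proves the theorem.

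The function $\Psi$ is continuous and strictly increasing on $[0,\infty)$. On the same event, therefore, $|\Psi(\hat z_\alpha)-\alpha|\le C\Gamma$, and $\{D\le\hat z_\alpha\}$ lies between the two events $\{\Psi(D)\le\alpha\pm C\Gamma\}$. Their probabilities are $\alpha+O(\Gamma)$, which proves the corollary.
\end{proof}

\begin{remark}\label{rem:d1}
For $d=1$ we have $\varkappa(\oK)=\infty$, but the theorem holds with $\gamma=1$. Indeed, now $\oK=a^2$, and Statement~\ref{st:gauss} can be replaced by elementary bounds for scalar Gaussians. They give $\PP\{||\oM(X_j+b)|-z|\le h\}\lesssim\beta+h/a$ and $\dK(|\oM X|,|G|)\lesssim\beta+\delta$. Then apply Lemma~\ref{lem:halves} to \eqref{eq:lin}, with $f(x)=|\oM x|$ and $R_j=Ca\eps N_j^2$.
\end{remark}

\appendix

\section{Local bounds in the Bures--Wasserstein space}\label{app:geom}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
The gradient of $X\mapsto2\tr X^{1/2}$ is $X^{-1/2}$. By \eqref{eq:T}, the function $\bw^2(\cdot,S)$ therefore has gradient $I-T_Q^S$ and Hessian $\oH_Q^S$. Write $T=T_Q^S$ and $Y=\oH_Q^SX$. Differentiating $TQT=S$ in the direction $X$ gives $X=T^{-1}YQ+QYT^{-1}$. Hence $\oH_Q^S$ is invertible and
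\begin{equation}\label{eq:key}
\bigl\langle(\oH_Q^S)^{-1}Y,Y\bigr\rangle=2\tr\bigl(T^{-1}YQY\bigr).
\end{equation}
So the Hessian is positive definite. As a function of the pair $(T,Q)$, it is increasing and $1$-homogeneous in $T$, and decreasing and $(-1)$-homogeneous in $Q$. Comparing $T_B^S$ with $T_B^B=I$, we get
\begin{equation}\label{eq:HS}
(1-|T(S)|)\,\oH_B^B\preceq\oH_B^S\preceq(1+|T(S)|)\,\oH_B^B .
\end{equation}
Let $Q,Q'\sim_\alpha B$. By \eqref{eq:T} and the operator monotonicity of the square root, $T_Q^S\sim_{\sqrt\alpha}T_B^S$ and $T_B^{Q'}\sim_{\sqrt\alpha}I$. Thus \eqref{eq:key} gives
\begin{equation}\label{eq:HQ}
\oH_Q^S\sim_{\alpha^{3/2}}\oH_B^S,\qquad \oH_Q^{Q'}\sim_{\alpha^2}\oH_B^B=2\oA^2 .
\end{equation}

\emph{(a)} The bounds \eqref{eq:HS} and \eqref{eq:HQ} justify differentiating $\int\bw^2(Q,S)\,d\mu(S)$ twice under the integral. This function is strictly convex, so its minimizer is its only critical point.

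\emph{(b)} The bound on $\psi_S(0)$ follows from the definition of $\tau$, and $\oJ_S(0)\succeq0$ from \eqref{eq:key}. In an eigenbasis of $B$, with eigenvalues $b_k$, we have by \eqref{eq:lambda}
\[
\langle\oH_B^BX,X\rangle=\sum_{k,l}\frac{|X_{kl}|^2}{b_k+b_l}\le\frac{\|B\|}{2}\,|B^{-1/2}XB^{-1/2}|^2\le\frac{c_B}{8}\langle\oF X,X\rangle .
\]
Averaging the lower bound in \eqref{eq:HS} gives $\oH_B^B\preceq\oF+\sigma_T\oH_B^B$. The upper bound then yields
\[
\oH_B^S\preceq\oF+(\sigma_T+|T(S)|)\,\oH_B^B\preceq\bigl(1+\tfrac18c_B\sigma_TU(S)\bigr)\oF\preceq LU(S)\,\oF .
\]

\emph{(c)} By \eqref{eq:lambda}, $\|\oF^{-1}\|\le\|B\|^2/\lambda$ and
\[
|B^{-1/2}(Q_\theta-B)B^{-1/2}|\le\frac{\tau|\theta|}{\sqrt\lambda}\le\frac{c_B\sigma_T}{4}|\theta|\le r .
\]
Hence $Q_\theta,Q_{\theta'}\sim_\alpha B$ with $\alpha=1+2r$. The claim for $\oJ_S$ is the first part of \eqref{eq:HQ}. Next, $\bw^2(\cdot,Q_{\theta'})$ and its gradient vanish at $Q_{\theta'}$. With $\Delta=Q_\theta-Q_{\theta'}$, Taylor's formula and the second part of \eqref{eq:HQ} give
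\[
\bw^2(Q_\theta,Q_{\theta'})=\int_0^1(1-u)\bigl\langle\oH_{Q_{\theta'}+u\Delta}^{Q_{\theta'}}\Delta,\Delta\bigr\rangle\,du\ \sim_{\alpha^2}\ |\oA\Delta|^2=|\oM(\theta-\theta')|^2 .\qedhere
\]
\end{proof}

\section{Concentration of the sample}\label{app:conc}

We use one more standard inequality and an elementary truncation lemma.

\begin{statement}[Matrix Chernoff bound, {\cite[Theorem~1.1]{Tropp}}]\label{st:chernoff}
Let $\bm X_i$ be independent operators on an $m$-dimensional Euclidean space, with $0\preceq\bm X_i\preceq R\oI$ and $\sum_i\E\bm X_i\succeq u\oI$. Then $\sum_i\bm X_i\succeq\frac u2\oI$ with probability at least $1-me^{-u/(8R)}$.
\end{statement}

\begin{lemma}\label{lem:trunc}
Let $\zeta\ge0$ satisfy $\E\zeta^2\le1$ and $\|\zeta\|_{\psi_2}\le v$, and put $c=v^2\log v$.
\begin{enumerate}
\item[(a)] $\E\zeta^k\le(Ck)^{k/2}c^{k/2-1}$ for all $k\ge2$.
\item[(b)] If $t\ge1$ and $n\ge\max\{ct,v^2t^{3/2}\}$, then independent copies of $\zeta$ satisfy $\frac1n\sum_i\zeta_i^3\lesssim\sqrt c$ with probability at least $1-3e^{-t}$.
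\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=y+vx$ with $y=\min\{\zeta,2\sqrt c\}$. If $x>0$, then $x^2\le\zeta^2/v^2-4\log v$. So
\[
\E\bigl[e^{x^2};\,x>0\bigr]\le2e^{-4\log v}\le p:=v^{-2}.
\]
Thus $\E y^k\le(4c)^{k/2-1}$ and $\E(vx)^k\le k^{k/2}v^{k-2}$. As $v^2\le c$, this proves (a).

For (b), $y^3$ is bounded by $8c^{3/2}$ and has mean at most $2\sqrt c$. The scalar Bernstein inequality gives $\sum_iy_i^3\lesssim n\sqrt c+c^{3/2}t\lesssim n\sqrt c$ with probability at least $1-e^{-t}$. Next, let $h^2=t+\ln(1+np)$. Then $\PP\{\max_ix_i>h\}\le npe^{-h^2}\le e^{-t}$, and
\[
\E\exp\Bigl(\frac{x^3\mathbf 1_{x\le h}}{2h}\Bigr)\le1+\frac{\E x^3e^{x^2/2}}{2h}\le1+\frac{Cp}{h}.
\]
By Markov's inequality, $\sum_ix_i^3\lesssim np+ht\lesssim np+t^{3/2}$ with probability at least $1-2e^{-t}$. Finally, $v^3(np+t^{3/2})\le2nv\le2n\sqrt c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
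In the real world, the left-hand sides of \eqref{R1} and \eqref{R2} vanish, and \eqref{R3} holds because $\oS_j=|\mathcal I_j|\,\oS/n$. It remains to check \eqref{R4} in both worlds and the other conditions in the bootstrap world. Put $\eta_i=\oS^{-1/2}T_i$. This vector has identity covariance on the range of $\oS$, so $\E|\eta_i|^2\le d^2$.

\emph{Condition \eqref{R4}.} Apply Lemma~\ref{lem:trunc} to $\zeta=|\eta_1|/d$, with $v=K_T/d$ and $c=C_G$. Note that $d^3\sqrt{C_G}\ge1$. Part (a) covers $\pi=P$. Part (b) covers $\pi=P_n$; its condition on $n$ follows from \eqref{eq:n}.

\emph{Conditions \eqref{R1} and \eqref{R2}.} Lemma~\ref{lem:trunc}(a) for $\zeta=|T_1|/\sigma_T$ gives $PU^k\le(Ck)^{k/2}C_T^{k/2-1}$. By Lemma~\ref{lem:geom}(b), the centred terms $\psi_{S_i}(0)$ and $L^{-1}(\oJ_{S_i}(0)-\oI)$ have norms at most $CU(S_i)$. So they satisfy Statement~\ref{st:sums}(c) with $s^2=Cn$ and $b=C\sqrt{C_T}$. The terms $\sigma_T^{-2}(T_i\otimes T_i-\oS)$ have trace norms at most $U(S_i)^2$, and satisfy it with $s^2=CnC_T$ and $b=CC_T$. Since $\delta\le1$, we have $n\ge C_Tt$, and hence $bt\lesssim s\sqrt t$ in each case. Together with Statement~\ref{st:sums}(a), this gives, with probability at least $1-3e^{-t}$,
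\[
|P_n\psi(0)|\lesssim\sqrt{t/n},\qquad \|P_n\oJ(0)-\oI\|\lesssim\eps,\qquad \|P_n(T\otimes T)-\oS\|_1\lesssim\sigma_T^2\delta .
\]

\emph{Condition \eqref{R3}.} Let $R=10K_T^2\log K_T$. Then
\[
\E\bigl[|\eta_1|^2;\,|\eta_1|^2>R\bigr]\le2K_T^2\,e^{-R/(2K_T^2)}\E e^{|\eta_1|^2/K_T^2}\le4e^{-3}<\tfrac12 .
\]
Hence, on the range of $\oS$, the operators $\bm X_i=\eta_i\otimes\eta_i\,\mathbf 1_{|\eta_i|^2\le R}$ satisfy $\sum_{i\in\mathcal I_j}\E\bm X_i\succeq\frac n6\oI$. By Statement~\ref{st:chernoff},
\[
\oS_j=\frac1n\sum_{i\in\mathcal I_j}T_i\otimes T_i\succeq\frac{\oS}{12}
\]
outside an event of probability $d^2e^{-n/(48R)}$. This is at most $e^{-t}$ by \eqref{eq:n}.
\end{proof}

\end{document}
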